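\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\mic}{\mathrm{mic}}
\newcommand{\mac}{\mathrm{mac}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
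\title[A short proof of entropy decay]{A Short Proof of Entropy Decay for
Low-Regularity Boltzmann and BGK Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of D.~Lee's theorem on quantitative relaxation for
mild solutions of the cutoff Boltzmann equation on $\T^3$ that lie between
a Gaussian and a multiple of $\av v^{-m}$. The finite-time entropy estimate
is obtained by comparing the local Maxwellians at two points along seven
free trajectories joining them. The microscopic inequality is deduced from
the spectral gap of the linearized collision operator, in place of Villani's
nonlinear inequality. The entropy decays like $t^{-(m-5)/(2-\gamma)}$ or
faster for every $m>5+\gamma$, which improves both the rate and the range of
weights. We also reprove Lee's two theorems for BGK, for every $m>5$ and
without the large-amplitude theory.
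\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the rate of relaxation for the Boltzmann equation
\begin{equation}\label{eq:BE}
 \partial_tF+v\cdot\nabla_xF=Q(F,F)
 :=\int_{\R^3\times\Sph^2}B(v-v_*,\sigma)(F'F_*'-FF_*)\,d\sigma\,dv_*
\end{equation}
and for the BGK equation
\begin{equation}\label{eq:BGK}
 \partial_tF+v\cdot\nabla_xF=M_F-F.
\end{equation}
Here $v\in\R^3$ and $x\in\T^3=(\R/2\pi\Z)^3$, and $dx$ has total mass one.
Primes and stars denote evaluation at $v_*$ and at
$v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$. The kernel is
\begin{equation}\label{eq:kernel}
 B(w,\sigma)=|w|^\gamma b(\widehat w\cdot\sigma),\qquad
 0\le\gamma\le1,\qquad b\ge0,\qquad
 \beta_b:=\int_{\Sph^2}b(e\cdot\sigma)\,d\sigma<\infty.
\end{equation}
A Maxwellian is a function $\rho(2\pi T)^{-3/2}e^{-|v-U|^2/(2T)}$ with
$\rho,T>0$. Its logarithm lies in
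$\cP=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. We write $M_f$ for the
Maxwellian with the same moments against $\cP$ as $f$, and $(\rho,U,T)$ for
its parameters. All solutions are assumed to satisfy
\begin{equation}\label{eq:conservation}
 \int_{\T^3\times\R^3}(1,v,|v|^2)F(t,x,v)\,dv\,dx=(1,0,3)
\end{equation}
at all times, so that the equilibrium is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$.

Put $\av v=(1+|v|^2)^{1/2}$ and, for $r,s>0$,
\[
 \Phi(r\mid s)=r\log(r/s)-r+s,\qquad
 \Psi(r,s)=(r-s)\log(r/s)=\Phi(r\mid s)+\Phi(s\mid r).
\]
With $H_v(f\mid g)=\int\Phi(f\mid g)\,dv$ and $H=\int H_v\,dx$, the total,
microscopic, and macroscopic entropies are
\[
 \HH(t)=H(F\mid\mu),\qquad \HH_{\mic}(t)=H(F\mid M_F),\qquad
 \HH_{\mac}(t)=H(M_F\mid\mu).
\]
The dissipations of the two equations are given by
\begin{gather*}
 D_v(f)=\frac14\iiint B\,\Psi(f'f_*',ff_*)\,d\sigma\,dv_*\,dv,\\
 \DD_{\rm B}(t)=\int D_v(F)\,dx,\qquad
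 \DD_{\rm G}(t)=\iint\Psi(F,M_F)\,dv\,dx.
\end{gather*}

Far from equilibrium, a decay rate for $\HH$ rests on two estimates. One
bounds $\HH_{\mic}$ by the dissipation. This is the subject of Cercignani's
conjecture and of Villani's inequalities \cite{V03}. The other uses transport
to bound $\HH_{\mac}$. Desvillettes and Villani \cite{DV05} carried out this
program for uniformly smooth solutions. For mild solutions, He, Jiang, Kim,
Lee, and Park \cite{HJJLP26} proved convergence by an argument involving
compactness, with a nonconstructive prefactor. Lee \cite{L26} then obtained
constructive rates from pointwise bounds alone, through the inequalities
\begin{equation}\label{eq:two}
 \int_t^{t+T_0}\HH\,ds\le C\int_t^{t+T_0}(\HH_{\mic}+\DD)\,ds,
 \qquad D_v(f)\ge c\,H_v(f\mid M_f)^p.
\end{equation}
In \cite{L26}, the first is proved by a Fourier observability estimate for
free transport, applied to $\log F$ and followed by an inversion of the
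moment map of Maxwellians. The second comes from Villani's theorem for the
kernel $1+|v-v_*|^2$ and a comparison of kernels.

We keep the scheme \eqref{eq:two} and replace both proofs. The first
inequality follows from two observations.
\begin{enumerate}
\item By conservation, $\mu$ minimizes $H(M_F(t)\mid N)$ among Maxwellians
$N$ independent of $x$. We may therefore replace $\mu$ by the local
Maxwellian at any point $y$ and time $t\pm2\pi$.
\item If the velocity $w$ joins $y$ to $x$ in time $2\pi$, then so do the
velocities $w\pm e_i$. A Maxwellian is determined by its values at these
seven velocities.
\end{enumerate}
No Fourier expansion, equation for $\log F$, or moment map is needed. For the
second inequality, the Gaussian lower bound shows that $D_v(f)$ dominates the
\emph{linearized} Dirichlet form evaluated at $\log f$. The classical
spectral gap \eqref{eq:gap} then provides a Maxwellian close to $f$ at
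bounded velocities, and one absorption handles large velocities. Apart from
textbook facts, this linear gap is the only result used without proof.

Several ingredients have precedents. Following free trajectories is an
established method in linear hypocoercivity \cite{CCEY20,DHHM22}. Several
trajectories with common endpoints are used in \cite[Section 7]{L26}, there
to bound the temperature from below. Applying a linear estimate to $\log f$
under a Maxwellian lower bound goes back to Desvillettes \cite{D89}. Square
roots in the dissipation are standard in hydrodynamic limits \cite{SR09}, and
our absorption at large velocities is in the spirit of \cite{GMM17}. The
bound on the collision source and the passage from \eqref{eq:two} to decay
follow \cite{L26}. The weighted BGK estimate uses the change of variables
$v\mapsto x-\tau v$ as in \cite{Guo10}. For the density criterion, we take
from \cite{L26} the good spatial sets, the Gaussian lattice sum, and the
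separation of short and long delays.

The statements are collected in Section~\ref{sec:setup}. The main result,
Theorem~\ref{thm:boltzmann}, is proved in Sections~\ref{sec:transport}
and~\ref{sec:boltzmann} and Appendix~\ref{sec:aux}.
Sections~\ref{sec:bgk} and~\ref{sec:application} deal with BGK only.

\section{Main results}\label{sec:setup}

Fix $a_*,b_*,M_0>0$ and $m>5$, and let $\cE$ be the set of measurable
functions with
\begin{equation}\label{eq:envelope}
 \omega(v):=a_*e^{-b_*|v|^2}\le f(v)\le M_0\av v^{-m}
 \quad\text{for a.e. }v.
\end{equation}

\begin{assumption}\label{ass:envelope}
There is $t_*\ge0$ such that $F(t,x,\cdot)\in\cE$ for a.e.\
$(t,x)\in[t_*,\infty)\times\T^3$.
\end{assumption}

We call $F$ a mild solution with source $\CC$ if, for a.e.\ $(x,v)$, the
function $t\mapsto F(t,x+tv,v)$ is locally absolutely continuous with
derivative $\CC(t,x+tv,v)$. By this continuity,
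Assumption~\ref{ass:envelope} holds at every $t\ge t_*$, for a.e.\ $x$.
Unless stated otherwise, $c,C>0$ are computable constants depending only on
$a_*,b_*,M_0,m$ and on the kernel parameters in use.

\begin{lemma}\label{lem:bounds}
If $f\in\cE$, then $c\le\rho,T\le C$ and $|U|\le C$. Hence $M=M_f$ satisfies
\begin{equation}\label{eq:gauss}
 ce^{-C|v|^2}\le M(v)\le Ce^{-c|v|^2}.
\end{equation}
Moreover, $|\log f|+|\log M_f|\le C\av v^2$ and
$H_v(f\mid M_f)+H_v(f\mid\mu)\le C$.
\end{lemma}
\begin{proof}
We have $\rho\ge\int\omega$ and $\rho(1+|U|^2+3T)=\int\av v^2f\le C$. Also
$3\rho T\ge\int|v-U|^2\omega\ge\int|v|^2\omega$. This bounds the parameters,
and the other claims follow from \eqref{eq:envelope} and $m>5$.
\end{proof}

We record two groups of elementary facts. First, integrate the identity
$\Phi(r\mid n)=\Phi(r\mid s)+\Phi(s\mid n)+(r-s)\log(s/n)$. For any
Maxwellian $N=N(v)$, the definition of $M_f$ and \eqref{eq:conservation} give
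\begin{align}
 H_v(f\mid N)&=H_v(f\mid M_f)+H_v(M_f\mid N),\label{eq:local-split}\\
 H(M_F(t)\mid N)&=\HH_{\mac}(t)+H_v(\mu\mid N).\label{eq:global-split}
\end{align}
In particular, $\HH=\HH_{\mic}+\HH_{\mac}$. Second, for $r,s>0$,
\begin{gather}
 \min\{r,s\}\log^2(r/s)\le\Psi(r,s)\le\max\{r,s\}\log^2(r/s),
 \label{eq:s1}\\
 \frac{(\sqrt r-\sqrt s)^2}2\le\frac{(r-s)^2}{2\max\{r,s\}}
 \le\Phi(r\mid s)\le\Psi(r,s).\label{eq:s2}
\end{gather}
These follow from the mean value theorem and from Taylor's formula with
$\partial_r^2\Phi=1/r$.

\begin{theorem}\label{thm:boltzmann}
Assume \eqref{eq:kernel} and $m>5+\gamma$, and set $T_0=4\pi$. Every global
mild solution of \eqref{eq:BE} obeying \eqref{eq:conservation} and
Assumption~\ref{ass:envelope} satisfies
\begin{equation}\label{eq:BE-window}
 \int_t^{t+T_0}\HH\,ds\le C\int_t^{t+T_0}(\HH_{\mic}+\DD_{\rm B})\,ds,
 \qquad t\ge t_*,
\end{equation}
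where $C$ depends on the kernel only through $\gamma$ and $\beta_b$.
Suppose also that $b\ge c_b>0$ a.e., and put $\varepsilon=(2-\gamma)/(m-5)$.
Then
\begin{equation}\label{eq:MI}
 D_v(f)\ge c\,H_v(f\mid M_f)^{1+\varepsilon}\qquad\text{for all }f\in\cE,
\end{equation}
and
\begin{equation}\label{eq:BE-decay}
 \tfrac12\norm{F(t)-\mu}_{L^1_{x,v}}^2\le\HH(t)
 \le C(1+t-t_*)^{-1/\varepsilon},\qquad t\ge t_*.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:bgk}
Let $m>5$ and $T_0=4\pi$. There is a computable $K_{\rm G}>0$ such that every
global mild solution of \eqref{eq:BGK} obeying \eqref{eq:conservation} and
Assumption~\ref{ass:envelope} satisfies, for $t\ge t_*$,
\begin{equation}\label{eq:BGK-entropy}
 \int_t^{t+T_0}\HH\,ds\le K_{\rm G}\int_t^{t+T_0}\DD_{\rm G}\,ds,
 \qquad \HH(t)\le q^{-1}\HH(t_*)e^{-\lambda(t-t_*)},
\end{equation}
where $q=K_{\rm G}/(K_{\rm G}+T_0)=e^{-\lambda T_0}$. The last bound also
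holds for $\frac12\norm{F(t)-\mu}_{L^1}^2$. Moreover, with
$\kappa=\frac12\min\{1,\lambda\}$,
\begin{equation}\label{eq:BGK-norm}
 \norm{\av v^m(F(t)-\mu)}_{L^\infty_{x,v}}\le Ce^{-\kappa(t-t_*)}.
\end{equation}
\end{theorem}

The last theorem applies to the solutions of Perthame and Pulvirenti
\cite{PP93} whenever their density is bounded.

\begin{theorem}\label{thm:density}
Let $m>5$, and let $F\ge0$ be a global mild solution of \eqref{eq:BGK}
obeying \eqref{eq:conservation}, with $\av v^mF$ bounded on bounded time
intervals. Suppose that $F(0,x,v)\ge\varphi(v)\ge0$ with $\int\varphi>0$, and
that $\rho\le A_\rho<\infty$ on $[0,\infty)\times\T^3$. Then
Assumption~\ref{ass:envelope} holds with the same $m$, with $t_*=2+4\pi$, and
with suitable $a_*,b_*,M_0$. Hence \eqref{eq:BGK-entropy} and
\eqref{eq:BGK-norm} hold.
\end{theorem}

\begin{remark}[Comparison with \cite{L26}]
Theorem~2.3 of \cite{L26} consists of \eqref{eq:BE-window} and, for $m>7$, of
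\eqref{eq:MI}--\eqref{eq:BE-decay} with $\varepsilon$ replaced by
\[
 \varepsilon_*=\max\Bigl\{\frac\gamma3,\frac{2-\gamma}{m-7}\Bigr\}
 >\varepsilon.
\]
Since $H_v(f\mid M_f)\le C$, it is contained in
Theorem~\ref{thm:boltzmann}. For hard spheres, the decay exponent
$\min\{3,m-7\}$ becomes $m-5$. Theorems~\ref{thm:bgk} and~\ref{thm:density}
contain Theorems~2.5 and~2.6 of \cite{L26}, where \eqref{eq:BGK-norm} and the
density criterion require $m>10$ and an external large-amplitude theorem.
Corollary~2.4 of \cite{L26} combines the decay of $\HH$ with
\cite[Theorem 7.26]{HJJLP26} to get exponential decay for Boltzmann when $m$
is large. That deduction applies unchanged to \eqref{eq:BE-decay}. We neither
reprove nor use the theorem of \cite{HJJLP26}.
\end{remark}

\section{A finite-time estimate for the macroscopic entropy}
\label{sec:transport}

Let $\Lambda=\{0,\pm e_1,\pm e_2,\pm e_3\}$ and $\Omega=[-1,2]^3$.

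\begin{lemma}[Seven velocities]\label{lem:seven}
If the Maxwellians $M,N$ satisfy \eqref{eq:gauss} and $w\in[0,1)^3$, then
\[
 H_v(M\mid N)\le C\sum_{n\in\Lambda}|M(w+n)-N(w+n)|^2.
\]
\end{lemma}
\begin{proof}
Expand $P=\log(M/N)\in\cP$ as
$P(w+\xi)=\alpha_0+\alpha_1\cdot\xi+\alpha_2|\xi|^2$. Then
\[
 \alpha_0=P(w),\qquad 2\alpha_1\cdot e_i=P(w+e_i)-P(w-e_i),\qquad
 2\alpha_2=P(w+e_1)+P(w-e_1)-2P(w).
\]
Thus $|P(v)|\le C\av v^2\max_{n\in\Lambda}|P(w+n)|$ for all $v$. By
\eqref{eq:s2}, \eqref{eq:s1}, and \eqref{eq:gauss},
\[
 H_v(M\mid N)\le\int(M+N)P^2\,dv\le C\max_{n\in\Lambda}|P(w+n)|^2.
\]
Finally, $|P|\le C|M-N|$ on $\Omega$, because $M,N\ge c$ there.
\end{proof}

\begin{proposition}\label{prop:window}
Let $F$ be a mild solution with any source $\CC$, obeying
\eqref{eq:conservation} and Assumption~\ref{ass:envelope}. For every interval
$I\subset[t_*,\infty)$ of length $4\pi$,
\[
 \int_I\HH\,dt\le C\int_I\HH_{\mic}\,dt
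 +C\norm{\CC}_{L^2(I\times\T^3\times\Omega)}^2.
\]
\end{proposition}
\begin{proof}
Take $s,t\in I$ with $\tau:=t-s=\pm2\pi$. Use \eqref{eq:global-split} with
$N=M_F(s,y,\cdot)$ and average over $y$:
\[
 \HH_{\mac}(t)\le\int_{\T^3}\int_{\T^3}
 H_v\bigl(M_F(t,x,\cdot)\mid M_F(s,y,\cdot)\bigr)\,dy\,dx.
\]
For fixed $x$, substitute $y=x-\tau w$ with $w\in[0,1)^3$, so that $dy=dw$.
On the torus we also have $y=x-\tau(w+n)$ for each $n\in\Lambda$. The seven
cubes $n+[0,1)^3$ are disjoint subsets of $\Omega$, so Lemma~\ref{lem:seven}
gives
\[
 \HH_{\mac}(t)\le C\int_{\T^3\times\Omega}
 |M_F(t,x,v)-M_F(s,x-\tau v,v)|^2\,dv\,dx.
\]
By the equation, the difference in this integral equals
\[
 (M_F-F)(t,x,v)+\int_s^t\CC\bigl(t',x-(t-t')v,v\bigr)\,dt'
 +(F-M_F)(s,x-\tau v,v).
\]
Since $F,M_F\le C$, \eqref{eq:s2} gives
$\norm{F-M_F}_{L^2_{x,v}}^2\le C\HH_{\mic}$ at each time. Translation
invariance in $x$ and Cauchy--Schwarz in $t'$ now yield
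\[
 \HH_{\mac}(t)\le C\Bigl(\HH_{\mic}(t)+\HH_{\mic}(s)
 +\norm{\CC}_{L^2(I\times\T^3\times\Omega)}^2\Bigr).
\]
Integrate over $t\in I$, with $s=t+2\pi$ on the first half of $I$ and
$s=t-2\pi$ on the second. Then add $\int_I\HH_{\mic}$.
\end{proof}

\section{The Boltzmann equation}\label{sec:boltzmann}

\subsection{Collision source and entropy identity}

\begin{lemma}\label{lem:source}
For the solutions in Theorem~\ref{thm:boltzmann} and $t\ge s\ge t_*$,
\[
 \norm{Q(F,F)(t)}_{L^2(\T^3\times\Omega)}^2\le C\DD_{\rm B}(t),
 \qquad \HH(s)-\HH(t)=\int_s^t\DD_{\rm B}\,d\tau.
\]
No lower bound on $b$ is needed.
\end{lemma}
\begin{proof}
Collisions conserve energy, so $\av{v'}\av{v_*'}\ge\av{v_*}$. Hence
$F'F_*'$ and $FF_*$ are at most $M_0^2\av{v_*}^{-m}$. By \eqref{eq:s2} and
Cauchy--Schwarz,
\[
 |Q(F,F)(v)|^2\le C\iint B\av{v_*}^{-m}\,d\sigma\,dv_*
 \iint B\,\Psi(F'F_*',FF_*)\,d\sigma\,dv_*.
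\]
The first integral is bounded for $v\in\Omega$. Integrating in $(x,v)$ proves
the first claim.

On a.e.\ characteristic, $F$ is locally absolutely continuous with values in
a compact subset of $(0,\infty)$. So $\Phi(F\mid\mu)$ has derivative
$Q(F,F)\log(F/\mu)$ along it. At each of the four velocities of a collision,
$|\log(F/\mu)|\le C(\av v^2+\av{v_*}^2)$. The pre/post-collisional change of
variables and $m>5+\gamma$ give
\[
 \iiint B\,(F'F_*'+FF_*)(\av v^2+\av{v_*}^2)\,d\sigma\,dv_*\,dv
 \le C\Bigl(\int\av v^{2+\gamma}F\,dv\Bigr)^2\le C.
\]
This justifies Fubini's theorem and the usual symmetrization
$\int Q(F,F)\log(F/\mu)\,dv=-D_v(F)$. The second claim follows.
\end{proof}

\subsection{Proof of the decay estimate}

\begin{proof}[Proof of Theorem~\ref{thm:boltzmann}]
Proposition~\ref{prop:window} and Lemma~\ref{lem:source} give
\eqref{eq:BE-window}. Inequality \eqref{eq:MI} is
Proposition~\ref{prop:micro} below.

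Put $p=1+\varepsilon$ and
$\Delta=\HH(t)-\HH(t+T_0)=\int_t^{t+T_0}\DD_{\rm B}\le C$. By \eqref{eq:MI}
and H\"older's inequality, $\int_t^{t+T_0}\HH_{\mic}\le C\Delta^{1/p}$. Since
$\HH$ is nonincreasing, \eqref{eq:BE-window} gives
\[
 \HH(t)\le\Delta+\frac1{T_0}\int_t^{t+T_0}\HH\,ds\le C\Delta^{1/p}.
\]
As long as $\HH(t+T_0)>0$, the convexity of $y\mapsto y^{-\varepsilon}$ yields
\[
 \HH(t+T_0)^{-\varepsilon}-\HH(t)^{-\varepsilon}
 \ge\varepsilon\HH(t)^{-p}\Delta\ge c.
\]
Summing and using $\HH(t_*)\le C$, we get
$\HH(t_*+nT_0)\le C(1+n)^{-1/\varepsilon}$. Monotonicity and Pinsker's
inequality give \eqref{eq:BE-decay}.
\end{proof}

\section{The BGK equation: exponential relaxation}\label{sec:bgk}

\subsection{The Duhamel formula and Gaussian averages}

A mild solution of \eqref{eq:BGK} satisfies, for $t\ge s$,
\begin{equation}\label{eq:duhamel}
 F(t,x,v)=e^{-(t-s)}F(s,x-(t-s)v,v)
 +\int_0^{t-s}e^{-\tau}M_F(t-\tau,x-\tau v,v)\,d\tau.
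\end{equation}
We shall also use the explicit Gaussian integral
\begin{equation}\label{eq:Hmac}
 H_v(M_F\mid\mu)=\Phi(\rho\mid1)+\rho\,\Xi,\qquad
 \Xi:=\tfrac12|U|^2+\tfrac32(T-1-\log T)\ge0.
\end{equation}

\begin{lemma}\label{lem:average}
Let $\phi\ge0$ and $\theta>0$ be measurable on $\T^3$. For all $x$ and
$\tau>0$,
\[
 \int_{\R^3}\phi(x-\tau v)e^{-|v|^2/\theta(x-\tau v)}\,dv
 \le C\int_{\T^3}\phi(y)\bigl(\tau^{-3}+\theta(y)^{3/2}\bigr)\,dy.
\]
\end{lemma}
\begin{proof}
Put $\ell=2\pi/\tau$. Writing $v=(x-y)/\tau+\ell n$ with $y\in[0,2\pi)^3$
and $n\in\Z^3$, we turn the left side into
\[
 \int_{\T^3}\phi(y)\,\ell^3\sum_{n\in\Z^3}
 e^{-|(x-y)/\tau+\ell n|^2/\theta(y)}\,dy.
\]
In each coordinate, comparison with an integral on both sides of the maximum
gives
$\ell\sum_{j\in\Z}e^{-(a+\ell j)^2/\theta}\le2\ell+\sqrt{\pi\theta}$.
\end{proof}

\subsection{Proof of the decay estimates}

\begin{proof}[Proof of Theorem~\ref{thm:bgk}]
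We have $|(M_F-F)\log(F/\mu)|\le C\av v^{2-m}$ and
$\int(M_F-F)\log(M_F/\mu)\,dv=0$. The chain rule along characteristics
therefore gives, as in Lemma~\ref{lem:source},
\begin{equation}\label{eq:BGK-H}
 \HH(s)-\HH(t)=\int_s^t\DD_{\rm G}\,d\tau.
\end{equation}
By \eqref{eq:s2}, $\HH_{\mic}+\norm{M_F-F}_{L^2_{x,v}}^2\le C\DD_{\rm G}$, so
Proposition~\ref{prop:window} gives the first part of
\eqref{eq:BGK-entropy}. Hence
$T_0\HH(t+T_0)\le K_{\rm G}(\HH(t)-\HH(t+T_0))$, that is,
$\HH(t+T_0)\le q\HH(t)$. Iteration gives the second part, and Pinsker's
inequality gives the $L^1$ bound.

For \eqref{eq:BGK-norm}, shift time so that $t_*=0$, and let
$\eta=|\rho-1|+|U|+|T-1|$. The parameters range over a compact set by
Lemma~\ref{lem:bounds}. Therefore
\[
 |M_F-\mu|\le Ce^{-c|v|^2}\eta,\qquad
 \norm{\eta(t)}_{L^1_x}\le C\HH(t)^{1/2}\le Ce^{-\kappa t},\qquad
 \eta\le C\int\av v^2|F-\mu|\,dv.
\]
The first bound is the mean value theorem in $(\rho,U,T)$. The second holds
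because \eqref{eq:Hmac} is at least $c\eta^2$. The third follows from
\[
 \int(1,v,|v|^2-3)(F-\mu)\,dv=\bigl(\rho-1,\ \rho U,\ 3\rho(T-1)+\rho|U|^2\bigr).
\]
By \eqref{eq:duhamel} and the first bound,
\begin{equation}\label{eq:pointwise}
 |F-\mu|(t,x,v)\le Ce^{-t}\av v^{-m}
 +Ce^{-c|v|^2}\int_0^te^{-\tau}\eta(t-\tau,x-\tau v)\,d\tau.
\end{equation}
Fix $S<\infty$ and $\delta\in(0,1)$, and put
$Z=\sup_{t\le S}e^{\kappa t}\norm{\eta(t)}_{L^\infty_x}<\infty$. Integrate
\eqref{eq:pointwise} against $\av v^2dv$. For $\tau\le\delta$ use the
definition of $Z$. For $\tau>\delta$ use Lemma~\ref{lem:average}, with
constant $\theta$, and the $L^1$ bound on $\eta$. Since $\kappa\le1/2$, we
obtain
\[
 Z\le C+C\delta Z+C\delta^{-3}.
\]
A fixed small $\delta$ gives $Z\le C$, uniformly in $S$. Inserting this in
\eqref{eq:pointwise} proves \eqref{eq:BGK-norm}.
\end{proof}

\section{Application to BGK solutions with bounded density}
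\label{sec:application}

The estimate closes on a single scalar, the supremum of the temperature.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By \eqref{eq:duhamel}, if $M_F$ satisfies \eqref{eq:gauss} on a time interval
$[s,S)$, then $F$ satisfies bounds of the form \eqref{eq:envelope} on
$[s+1,S)$. It thus suffices to bound $\rho^{-1}$, $|U|$, $T$, and $T^{-1}$
uniformly for $t\ge t_0:=1+4\pi$.

These four quantities are bounded on bounded time intervals. Indeed,
$F\ge e^{-t}\varphi$ bounds $\rho^{-1}$, and the weighted bound then controls
$|U|$ and $T$. At least half the mass lies in $\{|v-U|^2\le6T\}$, so
$\rho\le C\norm{F(t)}_\infty T^{3/2}$. Hence the proof of \eqref{eq:BGK-H}
applies on each interval $[1,S]$, and $\HH_{\mac}(t)\le\HH(1)<\infty$ for
$t\ge1$. From now on, constants depend only on $m$, $A_\rho$, $\HH(1)$, and
$\norm{\av v^mF(t_0)}_\infty$.

\emph{Lower bounds.} For $s\ge1$, let
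\[
 G_s=\{y:\rho(s,y)\ge1/4,\ \Xi(s,y)\le4\HH(1)+1\}.
\]
Under the probability measure $\rho(s,y)\,dy$, each condition fails with
probability at most $1/4$. For the second, this is \eqref{eq:Hmac} and
Markov's inequality. Thus $|G_s|\ge1/(2A_\rho)$. On $G_s$ the parameters lie
in a fixed compact set, so $M_F(s,y,v)\ge c$ for $y\in G_s$ and
$v\in[-2,2]^3$.

Let $J$ be one of the eight unit cubes that make up
$\{1\le|v_i|\le2,\ i=1,2,3\}$. For $\tau\in[2\pi,4\pi]$, the cube $x-\tau J$
contains a period cell, so
$\int_J\mathbf 1_{G_s}(x-\tau v)\,dv\ge|G_s|/8$. Keeping only these delays in
\eqref{eq:duhamel}, we get $\int_JF(t,x,v)\,dv\ge c$ for $t\ge t_0$. On one
of the eight cubes $v\cdot U(t,x)\le0$, and there $|v-U|^2\ge1+|U|^2$. Since
$\rho\le A_\rho$, it follows that
\begin{equation}\label{eq:lower}
 \rho\ge c,\qquad T\ge c(1+|U|^2),\qquad t\ge t_0.
\end{equation}

\emph{Upper bound on $T$.} Let $\Theta<\infty$ be the essential supremum of
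$T$ on $[t_0,S]\times\T^3$. On this set, \eqref{eq:lower} and
$|v-U|^2\ge\frac12|v|^2-|U|^2$ give $M_F\le CT^{-3/2}e^{-|v|^2/(4T)}$. Hence
\[
 |v|^2M_F\le CT^{-1/2}e^{-|v|^2/(8T)}\le C|v|^{-1}e^{-|v|^2/(16\Theta)}.
\]
The last function has integral $C\Theta$. To the middle one we apply
Lemma~\ref{lem:average}, using $T\ge c$ and
$\int T\,dy\le C\int\rho T\,dy\le C$. Together these give
\[
 \int|v|^2M_F(s,x-\tau v,v)\,dv\le C\min\{\Theta,1+\tau^{-3}\}
 \qquad\text{for a.e. }s\in[t_0,S].
\]
Now use $T\le C\int|v|^2F\,dv$ and \eqref{eq:duhamel}, started at $t_0$:
\[
 \Theta\le C+C\int_0^\infty\min\{\Theta,\tau^{-3}\}\,d\tau
 \le C+C\Theta^{2/3}.
\]
So $\Theta\le C$ independently of $S$. With \eqref{eq:lower}, this gives the
four required bounds.
\end{proof}

\appendix
\section{The microscopic inequality from the linear spectral gap}
\label{sec:aux}

We use the spectral gap of the linearized collision operator in the following
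form. Let $0\le\gamma\le1$ and $d\nu=|v-v_*|^\gamma\,d\sigma\,dv_*\,dv$.
There is an explicit $C=C(a_*,b_*,\gamma)$ such that, for all
$g\in L^2(\av v^\gamma\omega\,dv)$,
\begin{equation}\label{eq:gap}
 \min_{P\in\cP}\int(g-P)^2\omega\,dv
 \le C\int(g'+g_*'-g-g_*)^2\,\omega\omega_*\,d\nu.
\end{equation}
The gap is classical, going back to Carleman and Grad. For explicit constants
see \cite[Theorem 1.1]{BM05} or \cite[Theorem 1.1]{M06}. These take
$\omega=e^{-|v|^2}$, and the general case follows by scaling.

\begin{proposition}\label{prop:micro}
Let $0\le\gamma\le1$, $b\ge c_b>0$ a.e., and $m>5$. Every $f\in\cE$ satisfies
\[
 H_v(f\mid M_f)\le C\,D_v(f)^{(m-5)/(m-3-\gamma)}.
\]
The exponent equals $1/(1+\varepsilon)$, so this is \eqref{eq:MI}.
\end{proposition}

\begin{proof}
Write $D=D_v(f)$. Since $H_v(f\mid M_f)\le C$, we may assume that $D\le D_0$,
where the constant $D_0\in(0,1]$ is chosen below.

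\emph{Step 1: a Maxwellian close to $f$.} Both $ff_*$ and $f'f_*'$ are at
least $\omega\omega_*=\omega'\omega_*'$. By \eqref{eq:s1}, the right side of
\eqref{eq:gap} with $g=\log f$ is therefore at most $CD$. Hence some
$P=\alpha_0+\alpha_1\cdot v+\alpha_2|v|^2$ satisfies
\begin{equation}\label{eq:logclose}
 \int(\log f-P)^2\omega\,dv\le CD.
\end{equation}
Its coefficients are bounded by $C$, because $|\log f|\le C\av v^2$ and
$D\le1$.

We check that $\alpha_2\le-c$. Fix $L\ge1$ with $M_0L^{-m}\le a_*e^{-b_*-3}$.
The mean of $\log f$ over $\{|v|\le1\}$ exceeds its mean over
$\{L\le|v|\le2L\}$ by at least $3$. If $D_0$ is small, \eqref{eq:logclose}
shows that the same holds for $P$, with $1$ in place of $3$. The terms
$\alpha_0$ and $\alpha_1\cdot v$ do not contribute to this difference, so
$\alpha_2\le-1/(4L^2)$. Thus $N=e^P$ is a Maxwellian satisfying
\eqref{eq:gauss}.

\emph{Step 2: large velocities.} Put $u=\sqrt f-\sqrt N$, so that
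$u^2\le f+N\le C\av v^{-m}$. We claim that
\begin{equation}\label{eq:hellinger}
 X:=\int u^2\av v^\gamma\,dv\le CD.
\end{equation}
Let $R\ge4$. Only constants written $C_R$ depend on $R$. By \eqref{eq:s2} and
\eqref{eq:s1}, $u^2\le C(\log f-P)^2$. So by \eqref{eq:logclose} the ball
$|v|\le R$ contributes at most $C_RD$ to $X$.

For $|v|>R$, we use $NN_*=N'N_*'$ to write
\begin{equation}\label{eq:identity}
 u\sqrt{f_*}=\bigl(\sqrt{ff_*}-\sqrt{f'f_*'}\bigr)
 -u_*\sqrt N+u'\sqrt{f_*'}+u_*'\sqrt{N'}.
\end{equation}
Consider the collisions in
\[
 E=\{(v,v_*,\sigma):|v|>R,\ |v_*|\le1,\ |\sigma\cdot v|\le|v|/2\}.
\]
On $E$, the velocities $v',v_*'$ are within distance $1$ of
$\frac12(v\pm|v|\sigma)$, and these two vectors have length at least $|v|/2$.
Hence $|v|,|v'|,|v_*'|\ge R/4$. With $W=(f+N)\mathbf 1_{\{|v|\ge R/4\}}$,
\eqref{eq:identity} and \eqref{eq:s2} give
\[
 u^2f_*\le8\Psi(f'f_*',ff_*)
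 +4\bigl(u_*^2W+(u')^2W_*'+(u_*')^2W'\bigr)\qquad\text{on }E.
\]
Integrate over $E$ against $d\nu$. On $E$ we have $f_*\ge c$ and
$|v-v_*|\ge\av v/2$, and $\sigma$ ranges over a band of area $2\pi$. So the
left side is at least $c\int_{|v|>R}u^2\av v^\gamma\,dv$. On the right,
extend the integrals to all collisions. The first term gives at most $CD$. By
the collision symmetries of $\nu$, each of the three terms in the bracket has
integral
\[
 4\pi\iint|v-v_*|^\gamma u^2W_*\,dv_*\,dv
 \le CX\int\av v^\gamma W\,dv\le CR^{3+\gamma-m}X.
\]
Altogether, $X\le C_RD+CR^{3+\gamma-m}X$. Since $X<\infty$ and $m>3+\gamma$,
a fixed large $R$ proves \eqref{eq:hellinger}.

\emph{Step 3: interpolation.} If $r\le4s$, then
$\Phi(r\mid s)\le(r-s)^2/s\le9(\sqrt r-\sqrt s)^2$. If $r>4s$, then
$\Phi(r\mid s)\le r\log(r/s)\le4(\sqrt r-\sqrt s)^2\log(r/s)$. As
$\log(f/N)\le C\av v^2$, we get $\Phi(f\mid N)\le Cu^2\av v^2$. Use
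\eqref{eq:local-split} and \eqref{eq:hellinger}, and split the integral at
$|v|=A\ge1$:
\[
 H_v(f\mid M_f)\le H_v(f\mid N)\le C\int u^2\av v^2\,dv
 \le C\bigl(A^{2-\gamma}D+A^{5-m}\bigr).
\]
Take $A=D^{-1/(m-3-\gamma)}$, or let $A\to\infty$ if $D=0$.
\end{proof}

\end{document}
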